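# Efficient and Guaranteed Goal-Oriented Defeaturing Error Estimates for Arbitrarily Many Features

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defeaturing replaces a geometry by a simpler one before simulation. Weder and Buffa bounded the resulting error in a corrected quantity of interest (QoI) by an unspecified constant times the product of two energy-norm estimators. We strengthen this result for Poisson's equation, linear elasticity and Stokes flow. First, we construct a boundary-residual estimator for negative Dirichlet and Neumann features that is reliable and efficient, uniformly in their number and sizes. It bounds the QoI remainder by the product of the true primal and dual errors. Second, using local solves, we obtain a constant-free enclosure of any linear QoI for negative, positive or complex features of any shape. Its half-width is at most $\delta^2$ times the same product, where $\delta$ does not depend on the features and can be made arbitrarily small. Finally, examples show that the existing Dirichlet estimators are not efficient and that the order of our bound is sharp.

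## 1. Introduction

Small holes, notches and protrusions can dominate the cost of meshing a domain $\Omega$. One therefore computes a solution $u_0$ on a defeatured domain $\Omega_0$ and asks how far it is from the exact solution $u$, either in energy or in a QoI $L$.

For Neumann features, Buffa, Chanon and Vázquez [5] derived an a posteriori estimator that is reliable, and efficient up to oscillation. Antolín and Chanon [2] treated elasticity, Stokes flow and several features, provided that these do not accumulate. Weder and Buffa [15] proved reliability for negative Dirichlet features. For electrostatics, Rahimi et al. [14] obtained guaranteed QoI bounds from the constitutive relation error.

Our starting point is the main result of Weder and Buffa [16]. With $z_0$ the defeatured dual solution and $R$ a corrector, it reads

$$|L(u)-L_0(u_0)-R(u_0,z_0)|\lesssim \mathcal E(u_0)\,\mathcal E(z_0). \tag{1.1}$$

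It requires negative isotropic features, additional regularity of the boundary errors, and a QoI that does not interact with the features. The efficiency of the Dirichlet estimators and the treatment of positive Dirichlet features are left open there.

Let $e$ and $\epsilon$ be the primal and dual defeaturing errors, and $\|\cdot\|_\Omega$ the energy norm. We make three contributions. The first two hold for all three equations and every bounded linear QoI, with no regularity beyond $H^1$.

1. For shape-regular negative features, one additional solve on $\Omega_0$ yields an estimator equivalent to $\|e\|_\Omega$, uniformly in the number and sizes of the features. The right-hand side of (1.1) is then replaced by a computable quantity that is $\lesssim\|e\|_\Omega\|\epsilon\|_\Omega$ (Theorems 3.3 and 3.4).

2. For arbitrary features lying in disjoint patches, local solves yield computable numbers $Q,\tilde\eta(u),\tilde\eta(z)$ with
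$$|L(u)-Q|\le\tilde\eta(u)\,\tilde\eta(z)\le\delta^2\,\|e\|_\Omega\|\epsilon\|_\Omega \tag{1.2}$$
(Theorem 4.3). There is no hidden constant. The factor $\delta$ is determined by the collars around the features and by a number of modes per patch, and it tends to zero as modes are added. For interior features of relative size $\theta$ in $\mathbb R^n$, at most seven modes give $\delta^2\lesssim\theta^{2n}$.

3. We show that none of the three Dirichlet estimators of [15, 16] is efficient, that the constant in (1.1) can grow with the number of features, and that the order $\theta^{2n}$ is attained (Section 5).

Several ingredients come from elsewhere. We use the dual-weighted residual method [4]. Imposing a few moments of a Dirichlet condition is the reduced multiplier method of Heltai and Zunino [9], and the localization of fractional norms by vanishing moments is due to Faermann [6]. Coupling holes through a finite system underlies mesoscale approximations [13] and the method of reflections [10]. Section 4 is related to global/local coupling [7] and to balancing domain decomposition [12]. Appendix B adapts the compactness argument of Babuška and Lipton [3] and Widman's hole filling [17].

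Section 2 fixes the setting. Sections 3 and 4 contain the estimates, Section 5 the examples, and Section 6 our conclusions. The local inequalities are proved in Appendices A and B.

## 2. Preliminaries

### 2.1. Domains, boundaries, and features

Let $\Omega,\Omega_0\subset\mathbb R^n$, $n\in\{2,3\}$, be bounded Lipschitz domains. Each boundary is split into a Dirichlet part of positive measure, denoted by $\Gamma_D$ and $\Gamma_{D,0}$ respectively, and a Neumann part. The features lie in pairwise disjoint compact *cores* $K_1,\dots,K_N$, each the closure of an open set. Outside $K=\bigcup_jK_j$, the two domains and their boundary splittings coincide.

### 2.2. Model problems and quantities of interest

For an open set $G$, put $a_G(v,v')=\int_G\nabla v\cdot\nabla v'$ for Poisson's equation, and

$$a_G(v,v')=\int_G2\mu\,\varepsilon(v):\varepsilon(v')+\lambda\operatorname{div}v\operatorname{div}v',\qquad \mu>0,\quad \lambda+\tfrac23\mu>0,$$

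for elasticity and Stokes flow, where $\varepsilon(v)$ is the symmetric gradient. We write $\|v\|_G^2=a_G(v,v)$ and $a=a_\Omega$. The space $\mathcal R$ consists of the constants or the rigid motions, respectively. A field is *admissible* on $G$ if it lies in $H^1(G)$ and, for Stokes flow, is divergence-free. For any symmetric bilinear form $s$, we abbreviate $s(v)=s(v,v)$.

Let $V$ be the space of admissible fields on $\Omega$ that vanish on $\Gamma_D$. Let $\mathcal U\ne\emptyset$ be the set of $v\in H^1(\Omega)$ with $v=g$ on $\Gamma_D$ and, for Stokes flow, $\operatorname{div}v=f_c$. Given a load $\ell$ and a QoI $L$, both bounded on $H^1(\Omega)$, the primal and dual solutions $u\in\mathcal U$ and $z\in V$ satisfy

$$a(u,v)=\ell(v),\qquad a(z,v)=L(v)\qquad\forall v\in V.$$

The defeatured solutions $u_0,z_0$ solve the same problems on $\Omega_0$, with data $g_0,f_{c,0},\ell_0,L_0$ that agree with the exact data outside $K$. For the functionals, this means that $\ell(v)=\ell_0(v)$ and $L(v)=L_0(v)$ whenever $v\in H^1(\Omega\cup\Omega_0)$ vanishes on $K$. In particular, the QoI may act on the features.

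The defeaturing error is $e=u-u_d$, where $u_d\in H^1(\Omega)$ is any field equal to $u_0$ outside $K$. For negative features we take $u_d=u_0|_\Omega$. The dual error $\epsilon=z-z_d$ is defined in the same way. Every construction below applies to the dual problem upon replacing $(\mathcal U,\ell,u_0)$ by $(V,L,z_0)$.

**Remark 2.1.** Pressure QoIs are included. If $\zeta\in H^1(\Omega)$ vanishes on $\Gamma_D$, then $\int_\Omega p\operatorname{div}\zeta=a(u,\zeta)-\ell(\zeta)$, which is a velocity QoI up to a known number.

### 2.3. Functional inequalities

A family of configurations, consisting of domains with labeled boundary pieces, is *shape-regular* if, after rescaling to unit diameter, its members are uniformly bi-Lipschitz images of finitely many reference configurations. The reference domains, and the relative boundaries of their pieces, are Lipschitz. Constants hidden in $\lesssim$ and $\simeq$ depend only on $n,\mu,\lambda$ and on this family.

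For a domain $G$ of diameter $h$ in such a family, set $\|v\|_{1,G}=h^{-1}\|v\|_{L^2(G)}+\|\nabla v\|_{L^2(G)}$. We use three standard facts. See [1] for the first two, which hold in John domains, and [11] for the third.

- **(K)** $\inf_{\rho\in\mathcal R}\|v-\rho\|_{1,G}\lesssim\|v\|_G$. If $v$ vanishes on a boundary piece, one may take $\rho=0$.
- **(B)** Every $f\in L^2(G)$ of mean zero equals $\operatorname{div}\beta$ for some $\beta\in H_0^1(G)$ with $\|\beta\|_{1,G}\lesssim\|f\|_{L^2(G)}$. If $\beta$ is left free on a boundary piece, the mean of $f$ may be arbitrary.
- **(T)** For a union $\Lambda$ of boundary pieces, the trace map from $(H^1(G),\|\cdot\|_{1,G})$ is uniformly bounded and has a uniformly bounded right inverse, for the norm
$$\|\varphi\|_{1/2,\Lambda}^2=h^{-1}\|\varphi\|_{L^2(\Lambda)}^2+\int_\Lambda\int_\Lambda\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^n}\,ds(x)\,ds(y).$$

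## 3. Defeaturing negative features

In this section, $\Omega=\Omega_0\setminus\bigcup_j\overline{F_j}$ with Lipschitz domains $F_j\subset\Omega_0$, and $K_j=\overline{F_j}$. The defeatured boundary $\gamma_j=\partial F_j\cap\Omega_0$ is of Dirichlet type for $j\in\mathcal D$ and of Neumann type for $j\in\mathcal N$. Let $\Gamma_*=\Gamma_D\setminus K$. The simplified boundary $\partial F_j\cap\partial\Omega_0$, if present, is either of Neumann type, or of Dirichlet type and surrounded by $\Gamma_*$. This includes all feature types of [16].

**Assumption 3.1.** There are pairwise disjoint open sets $\omega_j\supset\overline{F_j}$ such that the configurations formed by $\omega_j$, $F_j$, $P_j=\omega_j\cap\Omega$ and their boundary pieces are shape-regular.

This assumption concerns one feature at a time. It does not restrict $N$, the ratios of the feature sizes, or the total volume of the features.

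Let $h_j=\operatorname{diam}\omega_j$. Extend a field $\varphi$ on $\gamma_j$ by zero to $\Gamma_*\cap\omega_j$, and set

$$\|\varphi\|_j=\|\varphi\|_{1/2,\gamma_j\cup(\Gamma_*\cap\omega_j)}\qquad\text{with }h=h_j.$$

Let $T_j$ be the corresponding space and $\|\cdot\|_{j,*}$ the dual norm. Put $\mathcal R_j=\mathcal R$ if $\Gamma_*\cap\omega_j=\emptyset$, and $\mathcal R_j=\{0\}$ otherwise.

For Stokes flow, let $q_j(\varphi)=\int_{\gamma_j}\varphi\cdot\mathbf n$. Appendix A provides a field $\nu_j$ with $q_j(\nu_j)=1$ that vanishes on a piece $\gamma_j'\subset\gamma_j$. For the other two problems, set $\nu_j=0$ and $\gamma_j'=\gamma_j$. With $\pi_j$ the $L^2(\gamma_j')$-projection onto $\mathcal R_j$, the map

$$\Pi_j\varphi=\pi_j\varphi+q_j(\varphi-\pi_j\varphi)\,\nu_j$$

is a projection of $T_j$ onto $Z_j=\mathcal R_j+\operatorname{span}\{\nu_j\}$. For Stokes flow it preserves the flux. The energy needed to fill the hole, modulo $Z_j$, is the quadratic form

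$$b_j(\varphi)=\inf\{\|y\|_{F_j}^2:\ y\text{ admissible on }F_j,\ y=0\text{ on }\Gamma_{D,0}\cap\partial F_j,\ y|_{\gamma_j}\in\varphi+Z_j\}.$$

Finally, let $X$ be the space of admissible fields on $\Omega$ that vanish on $\Gamma_*$, and let

$$X_\circ=\{v\in X:\Pi_jv=0\ \ \forall j\in\mathcal D\}.$$

Then $V\subset X_\circ$ and $e\in X$.

**Lemma 3.2.** *For $v\in X$,*
$$\|v-\Pi_jv\|_j+b_j(v)^{1/2}\lesssim\|v\|_{P_j}.$$
*For $\varphi\in T_j$, there is $\mathcal L_j\varphi\in X$ that vanishes outside $P_j$, has trace $\varphi-\Pi_j\varphi$ on $\gamma_j$, and satisfies*
$$\|\mathcal L_j\varphi\|_{P_j}\lesssim\|\varphi-\Pi_j\varphi\|_j\lesssim\|\varphi\|_j.$$

The proof is given in Appendix A.

### 3.1. Energy-norm estimates

For $j\in\mathcal D$, the Dirichlet mismatch is $d_j=g-u_0=e|_{\gamma_j}$.

Let $\sigma_0$ be the stress of $u_0$, including the pressure for Stokes flow. On the $H^1$ fields vanishing on $\Gamma_*$, consider the functional $v\mapsto\ell(v)-\int_\Omega\sigma_0:\nabla v$. It vanishes if $v=0$ on every $\gamma_j$, because the zero extension of $v$ is then a test function for the defeatured problem. By (T), it defines residuals $r_j\in T_j'$, and

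$$\ell(v)=a(u_0,v)+\sum_j\langle r_j,v\rangle\qquad\forall v\in X. \tag{3.1}$$

For the usual loads, $r_j$ is the Neumann mismatch if $j\in\mathcal N$, and $r_j=-\sigma_0\mathbf n$ if $j\in\mathcal D$.

The moments of these data carry the interaction between the features, so we treat them globally. Let $\hat a=a+\sum_jb_j$, and let $w\in X$ solve

$$\Pi_jw=\Pi_jd_j\quad\forall j\in\mathcal D,\qquad \hat a(w,v)=\sum_{j\in\mathcal N}\langle r_j,\Pi_jv\rangle\quad\forall v\in X_\circ. \tag{3.2}$$

The constraints describe the affine space $e+X_\circ$. Since $X_\circ\cap\mathcal R=\{0\}$, the form $\hat a$ is coercive on $X_\circ$, and (3.2) has a unique solution.

For Poisson's equation and elasticity, $w$ is the restriction of a field on $\Omega_0$ that solves the defeatured problem with $\dim Z_j$ constraints or loads per feature. Stokes flow requires one more unknown per feature, namely a jump across $\gamma_j$ proportional to $\nu_j$. No problem is solved in the exact geometry.

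Set $u_1=u_0+w$ and $e_1=u-u_1\in X_\circ$. The residuals of $u_1$ are

$$d_j^1=d_j-w\quad(j\in\mathcal D),\qquad \langle r_j^1,\varphi\rangle=\langle r_j,\varphi-\Pi_j\varphi\rangle+b_j(w,\varphi)\quad(1\le j\le N).$$

By construction, $\Pi_jd_j^1=0$ and $r_j^1$ vanishes on $Z_j$. Equations (3.1) and (3.2) give

$$\ell(v)=a(u_1,v)+\sum_j\langle r_j^1,v\rangle\qquad\forall v\in X_\circ, \tag{3.3}$$

and hence

$$a(e_1,v)=\sum_{j\in\mathcal N}\langle r_j^1,v\rangle\qquad\forall v\in V. \tag{3.4}$$

Define

$$\eta_j=\begin{cases}\|d_j^1\|_j,&j\in\mathcal D,\\ \|r_j^1\|_{j,*},&j\in\mathcal N,\end{cases}\qquad \eta(u_1)^2=\sum_j\eta_j^2,\qquad P=\bigcup_jP_j.$$

The Dirichlet terms are explicit boundary integrals. If $r_j^1\in L^2(\gamma_j)$, the Neumann terms are at most $h_j^{1/2}\|r_j^1\|_{L^2(\gamma_j)}$.

**Theorem 3.3.** *Under Assumption 3.1, we have $\eta_j\lesssim\|e_1\|_{P_j}$ for every $j$, and*

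$$\|u-u_1\|_\Omega\simeq\eta(u_1)\lesssim\|e\|_P,\qquad \|e\|_\Omega\simeq\|w\|_\Omega+\eta(u_1).$$

*The constants are independent of the number, sizes and positions of the features.*

*Proof.* We begin with reliability. Put $\psi=\sum_{j\in\mathcal D}\mathcal L_jd_j^1$. The $P_j$ are disjoint, so $\|\psi\|_\Omega\lesssim\eta(u_1)$. Since $v=e_1-\psi\in V$, (3.4) and Lemma 3.2 yield

$$\|v\|_\Omega^2=\sum_{j\in\mathcal N}\langle r_j^1,v-\Pi_jv\rangle-a(\psi,v)\lesssim\eta(u_1)\|v\|_\Omega.$$

Thus $\|e_1\|_\Omega\lesssim\eta(u_1)$.

We turn to efficiency. For $j\in\mathcal D$, we have $\eta_j=\|e_1-\Pi_je_1\|_j\lesssim\|e_1\|_{P_j}$. For $j\in\mathcal N$ and $\varphi\in T_j$, the field $\mathcal L_j\varphi$ belongs to $V$, so

$$\langle r_j^1,\varphi\rangle=a(e_1,\mathcal L_j\varphi)\lesssim\|e_1\|_{P_j}\|\varphi\|_j.$$

It remains to compare $e_1$ with $e$. The field $v=e_1-\sum_j\mathcal L_je_1$ has trace $\Pi_je_1$ on each $\gamma_j$, and therefore lies in $V$. By (3.2) and (3.1),

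$$\hat a(w,e_1)=\sum_{j\in\mathcal N}\langle r_j,v\rangle=a(e,v).$$

Consequently,

$$\|e_1\|_\Omega^2\le\hat a(e-w,e_1)=\sum_j\big[b_j(e,e_1)+a(e,\mathcal L_je_1)\big]\lesssim\|e\|_P\|e_1\|_P.$$

This proves $\|e_1\|_\Omega\lesssim\|e\|_P$. The last equivalence follows from $e=w+e_1$. ∎

For Stokes flow, this is a velocity estimate that does not involve the inf-sup constant of $\Omega$. As in [16], that constant enters if one also wants to bound the pressure error.

### 3.2. Goal-oriented estimates

Let $z_1$ be the corrected dual solution, let $\epsilon_1=z-z_1$, and denote the residuals of $z_1$ by $r_j^{1,z}$. The corrector of [16], written for the corrected pair, is

$$R(u_1,z_1)=\sum_{j\in\mathcal N}\langle r_j^1,z_1\rangle+\sum_{j\in\mathcal D}\langle r_j^{1,z},d_j^1\rangle.$$

**Theorem 3.4.** *Under Assumption 3.1, and with the same uniformity as in Theorem 3.3,*

$$|L(u)-L(u_1)-R(u_1,z_1)|\lesssim\eta(u_1)\,\eta(z_1)\lesssim\|e\|_P\,\|\epsilon\|_P.$$

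*Proof.* The dual version of (3.3), tested with $e_1\in X_\circ$, gives

$$L(e_1)=a(e_1,z)-a(e_1,\epsilon_1)+\sum_j\langle r_j^{1,z},e_1\rangle.$$

We apply (3.4) to the first term, and use $e_1=d_j^1$ on $\gamma_j$ for $j\in\mathcal D$. This yields

$$L(e_1)-R(u_1,z_1)=\sum_{j\in\mathcal N}\big[\langle r_j^1,\epsilon_1\rangle+\langle r_j^{1,z},e_1\rangle\big]-a(e_1,\epsilon_1). \tag{3.5}$$

The residuals vanish on $Z_j$, so we may replace $\epsilon_1$ and $e_1$ in the brackets by $\epsilon_1-\Pi_j\epsilon_1$ and $e_1-\Pi_je_1$. Lemma 3.2 and Theorem 3.3 complete the proof. ∎

**Remark 3.5.** Whenever $\mathcal E$ is reliable, we have $\eta(u_1)\eta(z_1)\lesssim\mathcal E(u_0)\mathcal E(z_0)$. Section 5 shows that the converse fails. Moreover, the first bound of the theorem is attained. If the primal and dual problems coincide and all features carry the same type of condition, then (3.5) equals $\pm\|e_1\|_\Omega^2$, whose modulus is $\simeq\eta(u_1)^2$.

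## 4. Defeaturing arbitrary features

We now drop Assumption 3.1 and impose nothing inside the cores. A core may contain any number of holes and protrusions, with any mixture of boundary conditions.

Choose Lipschitz *patches* $\omega_j\supset K_j$ with pairwise disjoint closures. Set $P_j=\omega_j\cap\Omega$ and $S_j=\partial\omega_j\cap\Omega$. We assume that the *collar* $A_j=P_j\setminus K_j$ is a Lipschitz domain. Up to a null set, its boundary is to consist of Lipschitz pieces of three kinds: the interface $S_j$, the inner boundary $\partial A_j\cap K_j$, and a possibly empty Dirichlet or Neumann *wall* on $\partial\Omega\setminus K_j$. The collar is common to both geometries.

We need four local spaces:

- $C_j$: the admissible fields on $A_j$ that vanish on the Dirichlet wall;
- $C_j^0\subset C_j$: those that also vanish on the inner boundary;
- $W_j$: the admissible fields on $P_j$ that vanish on $\Gamma_D\cap\omega_j$;
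- $W_j^0$: the admissible fields on $\Omega_0\cap\omega_j$ that vanish on $\Gamma_{D,0}\cap\omega_j$.

In this section, $Z_j$ denotes a finite-dimensional space of traces on $S_j$ of fields in $C_j$, whose elements we call *modes*. For $v\in C_j$, define

$$s_j^-(v),\qquad s_j(v),\qquad s_j^0(v),\qquad s_j^+(v)$$

as the infimal energy of a field with trace in $v|_{S_j}+Z_j$, taken over $C_j$, $W_j$, $W_j^0$ and $C_j^0$, respectively. Where finite, these are quadratic forms that depend only on $v|_{S_j}$. Restriction to the collar and extension by zero give

$$s_j^-\le s_j\le s_j^+,\qquad s_j^-\le s_j^0\le s_j^+. \tag{4.1}$$

This comparison with a void and a clamped core is familiar from bounds for composites [8].

Let $\kappa_j$ be the least nonnegative number such that $s_j^+\le(1+\kappa_j)s_j^-$, and put

$$\kappa=\max_j\kappa_j,\qquad\delta=\kappa(1+\kappa).$$

The number $\kappa_j$ is invariant under scaling and does not depend on the contents of the core.

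The *basic modes* are the traces of $\mathcal R\cap C_j$ and, for Stokes flow without a Neumann wall, the trace of one field $\nu\in C_j$ with unit flux through $S_j$. They span a space of dimension at most seven.

**Proposition 4.1.** *Suppose that $Z_j$ contains the basic modes.*

*(a) For every collar, $\kappa_j<\infty$. Moreover, $\kappa_j\to0$ along every increasing sequence of spaces $Z_j$ whose union is dense in the trace space of $C_j$.*

*(b) Let $A_j=\Omega_0\cap\{\theta R<|x|<R\}$ with $\theta=2^{-J}$. Suppose that its $J$ dyadic layers are shape-regular, and that each type of wall occurs in all layers or in none. For Stokes flow, take $\nu=\psi(x/|x|)\,x/|x|^n$ with a fixed smooth $\psi$, and suppose that its supporting cone crosses the shell within $A_j$. Then $\kappa_j\lesssim\theta^\alpha$, where $\alpha>0$ has the same dependencies as the hidden constant.*

*(c) If $A_j$ is the full shell $\{\theta R<|x|<R\}$, with $\theta\le1/4$ and $\psi$ constant, then $\kappa_j\lesssim\theta^n$.*

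*(d) For Poisson's equation on a full shell with any $\theta<1$, let $Z_j$ consist of the spherical harmonics of degree at most $p\geq 0$. Then*

$$\kappa_j=\frac{(2p+n)^2}{(p+1)(p+n-1)}\,\frac{\theta^{2p+n}}{(1-\theta^{2p+n})^2}.$$

The proof is given in Appendix B. From now on, we assume $\kappa<\infty$.

### 4.1. Energy-norm estimates

Put $t_j=s_j-s_j^0$, $t=\sum_jt_j$ and $s^-=\sum_js_j^-$. By (4.1) and polarization,

$$|t_j(v,v')|\le\kappa_j\,s_j^-(v)^{1/2}s_j^-(v')^{1/2}. \tag{4.2}$$

On $V$, we have $a\ge\sum_js_j$ and $s_j^0\ge s_j/(1+\kappa)$. Writing $a-t=(a-\sum_js_j)+\sum_js_j^0$, we obtain

$$a-t\ge\frac{a}{1+\kappa},\qquad a-t\ge s^-. \tag{4.3}$$

For every $v\in\mathcal U$, the restriction of $v-u_0$ to $A_j$ lies in $C_j$. Hence there is a unique $\tilde u\in\mathcal U$ with

$$a(\tilde u,v)-t(\tilde u-u_0,v)=\ell(v)\qquad\forall v\in V. \tag{4.4}$$

Although (4.4) is written on $\Omega$, it requires no global solve in the exact geometry. To see this, let $\mathcal H_j\varphi\in W_j$ be the field of least energy with trace $\varphi$ on $S_j$. By Pythagoras' theorem,

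$$\|\mathcal H_j\varphi\|_{P_j}^2=s_j(\varphi)+m_j(\varphi),$$

where $m_j(\varphi)$ is the energy of the projection of $\mathcal H_j\varphi$ onto the least-energy fields with traces in $Z_j$. The form $m_j$ has rank at most $\dim Z_j$ and is determined by the tractions of these fields on $S_j$. The defeatured patch gives a form $m_j^0$ in the same way. After the patch interiors are eliminated, $a-t$ is therefore the defeatured form plus $\sum_j(m_j-m_j^0)$. So $\tilde u$ is computed in three steps.

1. In each exact patch, solve one problem for each mode and one with Dirichlet data $u_0$ on $S_j$.
2. Solve the defeatured problem once, modified by the finite-rank forms $m_j-m_j^0$ and loaded by the traction jumps from step 1.
3. Solve once more in each exact patch, with the updated interface data.

For Stokes flow, the exact and defeatured patches may admit different fluxes through $S_j$. Since $s_j^+$ is finite, every trace is attainable in both patches modulo $Z_j$. It then suffices to shift the data in step 1 by a mode, and to add at most $\dim Z_j$ constraints or unknowns per patch in step 2.

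We define the estimator by

$$\tilde\eta_j=\sup\{t_j(\tilde u-u_0,v):v\in W_j,\ \|v\|_{P_j}\le1\},\qquad\tilde\eta(u)^2=\sum_j\tilde\eta_j^2.$$

Each $\tilde\eta_j$ is the energy norm of the solution of one self-equilibrated traction problem in $P_j$. It can be evaluated without knowing $u$ or $\kappa$. Let $A=\bigcup_jA_j$.

**Theorem 4.2.** *We have $\|u-\tilde u\|_\Omega\le\tilde\eta(u)\le\delta\,\|e\|_A$. Consequently,*

$$\|e\|_\Omega\le\|\tilde u-u_d\|_\Omega+\tilde\eta(u)\le(1+2\delta)\,\|e\|_\Omega.$$

*Proof.* Put $y=\tilde u-u\in V$ and $x=\tilde u-u_0$. Then $x=e+y$ on $A$, and (4.4) reads

$$a(y,v)=t(x,v)\qquad\forall v\in V. \tag{4.5}$$

Taking $v=y$ gives $\|y\|_\Omega^2\le\sum_j\tilde\eta_j\|y\|_{P_j}\le\tilde\eta(u)\|y\|_\Omega$, which is the first inequality.

Next, (4.3), (4.5) and (4.2) give

$$s^-(y)\le a(y,y)-t(y,y)=t(e,y)\le\kappa\,s^-(e)^{1/2}s^-(y)^{1/2}.$$

Hence $s^-(x)^{1/2}\le(1+\kappa)s^-(e)^{1/2}\le(1+\kappa)\|e\|_A$. Since $s_j^-(v)\le\|v\|_{P_j}^2$ on $W_j$, (4.2) also yields $\tilde\eta_j\le\kappa_js_j^-(x)^{1/2}$. Summing over $j$ proves $\tilde\eta(u)\le\delta\|e\|_A$. The final assertion follows from the triangle inequality. ∎

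### 4.2. Goal-oriented estimates

Let $\tilde z\in V$ and $\tilde\eta(z)$ be the dual counterparts of $\tilde u$ and $\tilde\eta(u)$. The corrected QoI is

$$Q=L(\tilde u)+\ell(\tilde z)-a(\tilde u,\tilde z)=L(\tilde u)-t(\tilde u-u_0,\tilde z).$$

**Theorem 4.3.** *For Poisson's equation, linear elasticity and Stokes flow, for any number of features of any shape and type in the cores, and for every bounded linear QoI,*

$$|L(u)-Q|\le\tilde\eta(u)\,\tilde\eta(z)\le\delta^2\,\|e\|_A\,\|\epsilon\|_A.$$

*Any prescribed bound $\delta\le\delta_0$ with $\delta_0>0$ can be reached with a number of modes in each patch that depends only on $\delta_0$, the material constants, and the shape of that collar with its boundary splitting.*

*Proof.* Since $u-\tilde u$ and $\tilde z$ belong to $V$,

$$L(u)-Q=a(u-\tilde u,z)-a(u-\tilde u,\tilde z)=a(u-\tilde u,z-\tilde z).$$

Apply the Cauchy–Schwarz inequality and Theorem 4.2 to both factors. The last statement follows from Proposition 4.1(a) and scale invariance. ∎

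**Remark 4.4.** Consider Poisson's equation in $\mathbb R^3$, with features contained in balls whose fourfold enlargements have disjoint closures in $\Omega_0$. With one mode per patch, Proposition 4.1(d) gives $\kappa=288/3969$. The effectivity index in Theorem 4.2 then lies in $[1,1.16]$, and

$$|L(u)-Q|\le0.0061\,\|e\|_\Omega\|\epsilon\|_\Omega,$$

whatever the number, shapes and boundary conditions of the features.

## 5. Examples

All examples concern Poisson's equation with no volume source.

### 5.1. The existing Dirichlet estimators are not efficient

Let $d$ be the Dirichlet mismatch on $\gamma$, with mean $\bar d$ and tangential gradient $\nabla_td$. With $L^2(\gamma)$ norms, the estimators of [16] for Dirichlet–Dirichlet, Dirichlet–Neumann and internal features are

$$\mathcal E_{DD}=\sqrt{2\|d\|\|\nabla_td\|},\qquad \mathcal E_{DN}=\sqrt{2\|d-\bar d\|\|\nabla_td\|}+|\gamma|^{\frac{n-2}{2(n-1)}}|\bar d|,$$

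$$\mathcal E_{\rm int}=\tilde c\sqrt{\|d-\bar d\|\|\nabla_td\|}+\bar c\,|\bar d|.$$

Here $\tilde c\ge2$. For a small ball of radius $h$ at distance of order one from $\partial\Omega_0$, one has $\bar c^2\simeq|\log h|^{-1}$ if $n=2$ and $\bar c^2\simeq h$ if $n=3$. Contributions from different features are added in squares. In the next three examples, $g=0$ on the features.

**A fixed feature.** In polar coordinates, let $\Omega_0$ be the unit disk and $F=\{r<1/4\}$. For $k\ge2$, choose the outer Dirichlet data so that

$$u_0=4r\cos\vartheta+k^{-1/2}(4r)^k\cos k\vartheta.$$

A harmonic function on $\{1/4<r<1\}$ with data $\cos l\vartheta$ on the inner circle and zero on the outer circle has energy $\pi l(1+4^{-2l})/(1-4^{-2l})$. Thus $\|e\|_\Omega\simeq1$. On the other hand, $\|d\|\simeq1$ and $\|\nabla_td\|\simeq k^{1/2}$, so $\mathcal E_{\rm int}\simeq k^{1/4}\to\infty$.

The half-disk with a Neumann diameter gives the same conclusion for $\mathcal E_{DN}$. The half-disk with a Dirichlet diameter, and sines in place of cosines, gives it for $\mathcal E_{DD}$.

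**A constant mismatch.** An oscillation term would not restore efficiency in general. In the half-disk with a Neumann diameter, take $u_0\equiv1$ and $F=\{r<h\}$. Then $\mathcal E_{DN}=1$, whereas $\|e\|_\Omega^2=\pi/|\log h|\to0$. The correction of Section 3 is exact here, since $w$ is radial and hence $u_1=u$.

**Many features.** Divide $\Omega_0=(0,1)^n$ into cubes of side $\tau$. Remove a concentric ball of radius $\tau/8$ from each cube contained in $[1/4,3/4]^n$, and take $u_0\equiv1$ with Dirichlet conditions on $\partial\Omega_0$. Comparison with a fixed cut-off function gives $\|e\|_\Omega\lesssim1$, while $\mathcal E(u_0)^2\gtrsim\tau^{-2}/|\log\tau|$.

### 5.2. Dependence on the number of features, and sharpness

Use all $N=\tau^{-n}$ cubes, and fix $\theta\le1/2$. Each cube contains a concentric ball $\omega_j$ of radius $\tau/4$ and a concentric Neumann hole $F_j$ of radius $\theta\tau/4$. Impose $u=0$ on $\partial\Omega_0$ and define

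$$\ell(v)=\sum_j\frac{\tau^n}{|\gamma_j|}\int_{\gamma_j}v,\qquad M(v)=\sum_j\frac{\tau^n}{|S_j|}\int_{S_j}v.$$

Take $\ell_0=0$, so that $u_0=0$.

Let $\xi\in H_0^1(\Omega_0)$ solve $a_{\Omega_0}(\xi,v)=M(v)$. The trace and Poincaré inequalities on the cubes give $|M(v)-\int_{\Omega_0}v|\lesssim\tau\|v\|_{\Omega_0}$. As $\tau\to0$, the field $\xi$ therefore converges in $H_0^1(\Omega_0)$ to the solution of $-\Delta\xi_*=1$. Since $\xi$ is harmonic in each $\omega_j$, the mean value property yields

$$\|\xi\|_{\bigcup_jF_j}^2\ge\theta^n\sum_j|\omega_j|\,\Big|\frac1{|\omega_j|}\int_{\omega_j}\nabla\xi\Big|^2\ge c\,\theta^n \tag{5.1}$$

for small $\tau$, where $c>0$ depends only on $n$.

Let $\beta$ be radial and harmonic in each shell $A_j$, zero on $S_j$ and outside the patches, and such that $a(\beta,v)=\ell(v)-M(v)$ on $V$. By scaling, $\|\beta\|_\Omega\le C(\theta)\tau$.

**The constant in (1.1) is not uniform in $N$.** Take $L=L_0=M$, so that $z_0=\xi$. The corrector in (1.1) is $R(u_0,z_0)=\ell(\xi)=M(\xi)=\|\xi\|_{\Omega_0}^2$. The field $u-\beta$ represents $M$ on $V$, and $M(\beta)=0$. Hence

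$$L(u)=\max_{v\in V}\big(2M(v)-\|v\|_\Omega^2\big)\ge\|\xi\|_{\Omega_0}^2+\|\xi\|_{\bigcup_jF_j}^2.$$

By (5.1), the left-hand side of (1.1) is at least $c\theta^n$.

For a Neumann mismatch $d$, the squared estimator of [16] is

$$|\gamma|^{\frac1{n-1}}\|d-\bar d\|^2+c_\gamma^2|\gamma|^{\frac n{n-1}}|\bar d|^2,\qquad c_\gamma^2\lesssim|\log\tau|.$$

The primal mismatch is constant and of size $C(\theta)\tau$, so $\mathcal E(u_0)^2\le C(\theta)\tau^2|\log\tau|$. The dual mismatch $-\partial_{\mathbf n}\xi$ has mean zero, and interior estimates in $\omega_j$ give $\mathcal E(z_0)\lesssim\|\xi\|_{\Omega_0}\lesssim1$. The constant in (1.1) thus grows at least like $N^{1/n}(\log N)^{-1/2}$. This is consistent with [16], where it may depend on the Lipschitz character of $\Omega$. Theorems 3.4 and 4.3 apply to this family uniformly in $N$.

**The order $\theta^{2n}$ is attained.** Now take $L=\ell$ and $L_0=0$, and let $Z_j$ consist of the constants. Let $\mathcal H\xi$ equal $\xi$ outside the patches and $\mathcal H_j\xi$ in $P_j$. Since $(a-t)(\mathcal H\xi,v)=M(v)$, the solution of (4.4) is $\tilde u=\beta+\mathcal H\xi$.

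We have $s_j(\xi)\le\|\xi\|_{A_j}^2$ and $s_j^0(\xi)=\|\xi\|_{\omega_j}^2$. Therefore, (4.5) and (5.1) give

$$\|u-\tilde u\|_\Omega\|\xi\|_\Omega\ge|t(\xi,\xi)|\ge c\,\theta^n.$$

Moreover, $\|e\|_\Omega\le\|\tilde u\|_\Omega+\tilde\eta(u)\le\|\beta\|_\Omega+(1+\kappa)\|\xi\|_{\Omega_0}$. For small $\tau$, this is bounded independently of $\theta$. Since $\epsilon=e$, we conclude that

$$L(u)-Q=\|u-\tilde u\|_\Omega^2\gtrsim\theta^{2n}\|e\|_\Omega\|\epsilon\|_\Omega.$$

This matches Theorem 4.3 and Proposition 4.1(d) with $p=0$.

## 6. Conclusion

The two questions left open in [16] are answered as follows. The Dirichlet estimators proposed there are not efficient, but a moment correction and fractional boundary norms give a two-sided estimator, uniformly in the number of features. Positive Dirichlet features, along with all other local modifications, admit a guaranteed QoI enclosure. Its width is an arbitrarily small multiple of the product of the true errors.

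Some limitations remain. Theorem 4.3 requires local solves in the exact geometry, whereas Theorem 3.4 avoids them at the price of shape regularity. Both need disjoint patches, so features that nearly touch must be grouped or, in Section 4, given more modes. As in [16], discretization errors are not included, and we have not tested the estimators numerically.

## Appendix A. Proof of Lemma 3.2

We drop the index $j$.

For Stokes flow, choose a small ball in the reference configuration, centered on $\gamma$ and compactly contained in $\omega\cap\Omega_0$. Let $B$ be its image, and put $\gamma'=\gamma\setminus\overline B$. By (B), there is $\nu\in H_0^1(B)$ whose divergence equals $|B\cap\Omega|^{-1}$ on $B\cap\Omega$ and $-|B\cap F|^{-1}$ on $B\cap F$. Then $q(\nu)=1$ and, by (T), $\|\nu\|_j\lesssim h^{-n/2}$. Also, $|q(\varphi)|\lesssim h^{n/2}\|\varphi\|_j$.

A nonzero element of $\mathcal R$ cannot vanish on a piece of hypersurface. By compactness of the family of bi-Lipschitz maps, $\|\rho\|_j\lesssim h^{-1/2}\|\rho\|_{L^2(\gamma')}$ for $\rho\in\mathcal R_j$. Hence $\Pi$ is uniformly bounded on $T_j$. For $v\in X$, (T) and (K) now give

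$$\|v-\Pi v\|_j\lesssim\inf_{\rho\in\mathcal R_j}\|v-\rho\|_{1,P}\lesssim\|v\|_P.$$

Next, let $\varphi'=\varphi-\Pi\varphi$. Use (T) to lift $\varphi'$, extended by zero to $\Gamma_*\cap\omega$, into $P$. Multiply the lifting by a cut-off function that equals one on $\overline F$, has compact support in $\omega$, and has gradient $\lesssim h^{-1}$. For Poisson's equation and elasticity, the result is $\mathcal L\varphi$.

For Stokes flow, we remove the divergence of this field by (B). If $\omega$ contains Neumann boundary other than $\gamma$, the correction is left free there. Otherwise, the divergence has mean zero because $q(\varphi')=0$.

Finally, we lift $\varphi'$ into $F$. If the simplified boundary $\gamma_0$ is of Dirichlet type, we first extend $\varphi'$ by zero to $\gamma_0$. This is a bounded operation because $\Gamma_*$ surrounds $\gamma_0$: for $x\in\gamma$,

$$\int_{\gamma_0}\frac{ds(y)}{|x-y|^n}\lesssim\frac1{\operatorname{dist}(x,\overline\gamma\setminus\gamma)}\lesssim\int_{\Gamma_*\cap\omega}\frac{ds(y)}{|x-y|^n}.$$

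For Stokes flow, (B) again removes the divergence, since either $\gamma_0$ is a free piece or the mean divergence vanishes. Thus $b(\varphi)=b(\varphi')\lesssim\|\varphi'\|_j^2$. ∎

## Appendix B. Proof of Proposition 4.1

We drop the index $j$ and let $Y=\{\phi\in C:\phi|_S\in Z\}$. By (K), the infimum defining $s^-$ is attained. A minimizer $v$ satisfies

$$a_A(v,\phi)=0\qquad\forall\phi\in Y. \tag{B.1}$$

If $\phi\in Y$ equals $v$ on the inner boundary, then $v-\phi$ is a competitor for $s^+(v)$. Therefore

$$s^+(v)\le\|v-\phi\|_A^2=s^-(v)+\|\phi\|_A^2. \tag{B.2}$$

It suffices to construct such a $\phi$ with small energy.

For Stokes flow without a Neumann wall, let $q$ be the flux of $v$ through $S$. In all other cases, set $q=0$ and $\nu=0$. The fields $\beta$ below are needed only for Stokes flow.

**(a)** In this part, constants depend on the collar. We may take $v$ to be $L^2$-orthogonal to $\mathcal R\cap C$, so that $\|v\|_{H^1(A)}\lesssim\|v\|_A$. Let $0\le\chi\le1$ be a Lipschitz function equal to one near the core and zero near $\partial\omega$. Put

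$$\phi=\chi v+(1-\chi)q\nu+\beta,\qquad\operatorname{div}\beta=-\nabla\chi\cdot(v-q\nu).$$

The field $\beta$ is given by (B) and vanishes on $\partial A$ except on the Neumann wall. If there is no such wall, then $\int_A\nabla\chi\cdot v=-q$ and $\int_A\nabla\chi\cdot\nu=-1$, so the prescribed divergence has mean zero.

In every case, $\phi\in Y$, $\phi=v$ on the inner boundary, and $\|\phi-\chi v\|_{H^1(A)}\lesssim\|v\|_{L^2(A)}$. Let $\mathsf e(v)$ denote the energy density. Then (B.1) gives $\int_A\chi\,\mathsf e(v)\lesssim\|v\|_{L^2(A)}\|v\|_A$. Since $\chi^2\le\chi$,

$$\|\phi\|_A^2\lesssim\int_A\chi^2\,\mathsf e(v)+\|v\|_{L^2(A)}^2\lesssim\|v\|_{L^2(A)}\|v\|_A.$$

By (B.2), $\kappa\lesssim\sup_v\|v\|_{L^2(A)}/\|v\|_A<\infty$, where the supremum runs over the nonzero minimizers normalized as above. The constant does not depend on $Z$.

Along an increasing sequence of spaces $Z$ with dense union, the spaces $Y$ have dense union in $C$. By (B.1), any corresponding sequence of minimizers with $\|v\|_A=1$ tends weakly to zero. By Rellich's theorem, it tends to zero in $L^2(A)$. Hence $\kappa\to0$.

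**(b)** Put $r_k=2^k\theta R$ and $A^k=A\cap\{r_{k-1}<|x|<r_k\}$. By (K), there is $\rho_k\in\mathcal R\cap C$ with $\|v-\rho_k\|_{1,A^k}\lesssim\|v\|_{A^k}$. Let $\chi_k$ be a radial cut-off function that decreases from one to zero across $A^k$, with gradient $\lesssim r_k^{-1}$.

When a flux mode is present, the flux is the same through every sphere, and $\rho_k$ carries none. Thus $q=-\int_{A^k}\nabla\chi_k\cdot(v-\rho_k)$. In all cases,

$$|q|\lesssim r_k^{n/2}\|v\|_{A^k},\qquad\|\nu\|_{1,A^k}\lesssim r_k^{-n/2}\qquad(1\le k\le J).$$

Define

$$\phi_k=\chi_kv+(1-\chi_k)(\rho_k+q\nu)+\beta_k,$$

where $\beta_k$ is supported in $\overline{A^k}$ and removes the divergence as in (a). Then $\phi_k\in Y$, and $\phi_k=v$ on the layers below $k$. Moreover, $\|\phi_k\|_{A^k}\lesssim\|v\|_{A^k}$. On the union of the layers above $k$, the energy norm of $\phi_k$ is $\lesssim|q|r_k^{-n/2}\lesssim2^{-kn/2}\|v\|_{A^1}$.

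If $\|v\|_A=0$, then $\|\phi_1\|_A=0$ and there is nothing to prove. Otherwise, normalize $\|v\|_A=1$ and put $E_k=\sum_{l\le k}\|v\|_{A^l}^2$. Testing (B.1) with $\phi_k$ gives

$$E_{k-1}\le c_1(E_k-E_{k-1})+c_12^{-kn/2}.$$

Hence $E_{k-1}\le c_2E_k+2^{-kn/2}$, where $c_2=c_1/(1+c_1)<1$. Iterating from $E_J=1$ down to $k=\lceil J/2\rceil$, we obtain

$$E_k\lesssim c_2^{J-k}+2^{-kn/2}\lesssim\theta^\alpha$$

for some $\alpha>0$. Since $\|\phi_k\|_A^2\lesssim E_k$, the claim follows from (B.2).

**(c)** For Stokes flow, $\nu$ is now a multiple of $x/|x|^n$. It solves the homogeneous equations with zero pressure, and its traction on the sphere of radius $\varrho$ is a fixed nonzero multiple of $\varrho^{-n}x/|x|$. Integration by parts shows that $a_A(v,\nu)$ is a nonzero multiple of $q$. Hence $q=0$ by (B.1).

Let $r=\theta R$, and construct $\phi_1$ on $A^1=\{r<|x|<2r\}$ as in (b). Then $\|\phi_1\|_A\lesssim\|v\|_{A^1}$. The field $\bar v=v-\phi_1+\rho_1$, extended by $\rho_1$ to the ball $B_r$, is admissible on $B_R$ and equals $v$ outside $B_{2r}$.

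Let $y$ be the admissible field of least energy on $B_R$ with the same trace as $v$ on $S$. Its first derivatives are biharmonic for all three equations. Interior estimates therefore give

$$\|y\|_{B_{2r}}^2\lesssim\theta^n\|y\|_{B_R}^2\le\theta^n\|\bar v\|_{B_R}^2\lesssim\theta^n\|v\|_A^2.$$

Using $a_A(v,y-v)=0$ and $a_{B_R}(y,y-\bar v)=0$, we find

$$\|y-v\|_A^2=a_A(y,y-v)=-\|y\|_{B_r}^2+a_{A^1}(y,\bar v-v)\le c\,\|y\|_{A^1}\|v\|_{A^1}.$$

The triangle and Young inequalities yield $\|v\|_{A^1}\lesssim\|y\|_{A^1}$. Thus $\|\phi_1\|_A^2\lesssim\theta^n\|v\|_A^2$, and (B.2) proves the claim.

**(d)** Take $R=1$. The forms $s^\pm$ are diagonal in the spherical harmonics and vanish in degrees $k\le p$. For $k>p$, put $k'=k+n-2$ and $\varsigma=\theta^{k+k'}$. The radial part of a minimizer is proportional to $r^k+cr^{-k'}$, where $c=-\varsigma$ for a clamped inner sphere and $c=k\varsigma/k'$ for a free one. The eigenvalues of $s^+$ and $s^-$ are therefore

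$$\Lambda_k^+=\frac{k+k'\varsigma}{1-\varsigma},\qquad\Lambda_k^-=\frac{kk'(1-\varsigma)}{k'+k\varsigma}.$$

It follows that

$$\frac{\Lambda_k^+}{\Lambda_k^-}-1=\frac{(k+k')^2}{kk'}\,\frac{\varsigma}{(1-\varsigma)^2}.$$

Both factors are nonincreasing in $k$, so the maximum is attained at $k=p+1$. ∎
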